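# Generalized unextendible product bases and extremal PPT projections in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orthogonal unextendible product basis (UPB) defines an entangled state that is proportional to a projection and positive under partial transposition (PPT). Sollid, Leinaas and Myrheim proposed that extremal PPT states of rank $m+n-2$ in an $m\times n$ system can be obtained in the same way from non-orthogonal UPBs, and supported this by numerical searches in systems up to $5\times5$. We prove that such states exist for all $m,n\ge3$, and we give a prescription for them. The state is a signed sum of $m+n$ pure product states, fixed by the maximum of a strictly concave function. For generic parameters its kernel contains exactly $\binom{m+n-2}{m-1}$ product vectors, one for each bounded region of an arrangement of hyperplanes. The projection on the kernel is a linear combination of the projections on these vectors, and no other PPT state is supported on the image.

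## 1. Introduction

Every separable state of a bipartite quantum system is PPT, but the converse fails except in the lowest dimensions. The difference between the two convex sets is accounted for by the extremal PPT states of rank greater than one, all of which are entangled. The best known examples belong to the $3\times3$ system. They are the normalized projections on the orthogonal complement of a UPB of five orthogonal product vectors [1].

Leinaas, Myrheim and Sollid found numerically that these examples give all entangled PPT states of rank four in that system, up to product transformations [2]. This was proved by Chen and Đoković [3] and by Skowronek [4]. In an $m\times n$ system with $m,n\ge3$, the lowest rank found for extremal states with full local ranks was $m+n-2$. The kernels of these states contained finitely many product vectors and were spanned by them [5].

Sollid, Leinaas and Myrheim [6] then proposed a UPB construction for states of this rank, in which orthogonality is dropped while the state is still required to be proportional to a projection. They found numerical examples in seven systems, the largest being $5\times5$, and left it as an open problem to find a prescription for such states.

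The closest later result is due to Chen and Đoković [7], who constructed extremal PPT states of rank $m+n-2$ for all $m,n\ge3$. They call a state of this rank *good* if its kernel contains exactly $\binom{m+n-2}{m-1}$ product vectors, as in the numerical examples. Their general family is not good. They obtained good states in the $3\times n$ systems, without imposing the projection form. Recently Zhang and Zhu [8] proved that a real extremal state with full local ranks, equal to its partial transpose, has rank at least $m+n-2$.

Here we solve the construction problem of [6] for all $m,n\ge3$. As a first step we obtain good extremal states in closed form, and we know of no earlier construction of such states that covers all dimensions. This step uses a sum over linearly dependent product vectors with one negative coefficient. The same device was used for the $3\times3$ system by Ha and Kye [9] and by Hansen and Myrheim [10], and for sums of squares by Blekherman [11]. The main difficulty is to make the state a projection without making it separable or creating infinitely many product vectors in its kernel.

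Section 2 states the result. Section 3 constructs good extremal states under two genericity conditions, and Section 4 shows how to obtain the projection form. What remains is to show that the projections satisfy the two conditions. We treat two small systems in Section 5 and pass to arbitrary dimensions in Section 6.

## 2. Lowest rank extremal PPT states on projection form

We work in $\mathbb C^m\otimes\mathbb C^n$ and write $\rho^P$ for the partial transpose with respect to the second factor. Product vectors are counted up to a scalar factor. Put

$$r=m+n-2,\qquad d=mn-r,\qquad N=\binom{m+n-2}{m-1}.$$

A generalized UPB is a set of product vectors, not necessarily orthogonal, whose orthogonal complement is nonzero and contains no product vector. The states sought in [6] have the form

$$\rho=\frac1r(\mathbb 1-Q),\qquad Q^2=Q,\qquad Q=d\sum_{\mu=1}^Np_\mu\,\psi_\mu\psi_\mu^\dagger .\tag{1}$$

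Here the unit vectors $\psi_\mu$ form a generalized UPB. The coefficients $p_\mu$ are real with sum 1, and as in [6] they need not be positive. The partial transpose is required to have the same form.

**Theorem.** *For all $m,n\ge3$ there are real density matrices $\rho=\rho^P$ with the following properties.*

*(a) The matrix $r\rho$ is a projection of rank $r$, and the local ranks are $m$ and $n$.*

*(b) The kernel of $\rho$ contains exactly $N$ product vectors. They are real, span the kernel and form a generalized UPB.*

*(c) Equation (1) holds with these vectors.*

*(d) The only PPT state whose image lies in the image of $\rho$ is $\rho$ itself. In particular $\rho$ is extremal and entangled.*

*Such a state is given by Eqs. (3), (13) and (14) below, for every choice of the parameters (11) outside an algebraic hypersurface. Modulo unitary product transformations, these states form a family of dimension at least $m+n-1$.*

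By [8] the rank is the lowest possible for real extremal states with $\rho=\rho^P$ and full local ranks.

## 3. Extremal PPT states from $m+n$ product vectors

Let $s=m+n-1$, and let the labels $i,j,\dots$ run over $0,1,\dots,s$. A dot denotes the bilinear product, without complex conjugation. We write $e_i$ for the standard basis vectors of $\mathbb C^{s+1}$ and $e$ for their sum.

Choose vectors $a_i$ spanning $\mathbb R^m$ and $b_i$ spanning $\mathbb R^n$ such that

$$\sum_{i=0}^s v_i=0,\qquad v_i=a_i\otimes b_i.\tag{2}$$

This means that the sequences $(b_i\cdot\chi)_i$ are precisely the linear relations among the $a_i$, a situation known as Gale duality. Choose also $c_1,\dots,c_s>0$, put $c_0=-(c_1+\dots+c_s)$, and define

$$\Lambda=\sum_{i=0}^s\frac{v_iv_i^T}{c_i}=\Phi C^{-1}\Phi^T,\qquad \rho=\frac{\Lambda}{\operatorname{Tr}\Lambda}.\tag{3}$$

Here $\Phi$ has columns $v_i$, and $C=\operatorname{diag}(c)$. Since the vectors are real, $\Lambda^P=\Lambda$.

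### Two genericity conditions

The first condition is

**(G1)** any $m$ of the vectors $a_i$ are linearly independent.

Split the labels into sets $I$ and $J$ with $m$ and $n$ elements. Whenever the $a_i$ with $i\in I$ form a basis, Eq. (2) gives a matrix $R$ with

$$a_j=\sum_{i\in I}R_{ij}a_i\quad(j\in J),\qquad b_i=-\sum_{j\in J}R_{ij}b_j\quad(i\in I).\tag{4}$$

Under (G1) this applies to every splitting. Hence any $n$ of the $b_i$ are independent, and all minors of $R$ are nonzero.

Let $M_{ij}=1/R_{ij}$. The $2\times2$ minors of $M$ are also nonzero. If $M$ has rank two, then $M_{ij}=\det(x_i,x_j)$ for nonzero vectors $x_i,x_j\in\mathbb R^2$. After a rotation we may write these as $\beta_i(1,t_i)$, so that $M_{ij}=\beta_i\beta_j(t_j-t_i)$ with distinct real $t_0,\dots,t_s$. We compare this with the Lagrange interpolation formula

$$\nu(t_j)=\sum_{i\in I}\frac{\pi_I(t_j)}{\pi_I'(t_i)(t_j-t_i)}\,\nu(t_i),$$

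where $\nu(t)=(1,t,\dots,t^{m-1})^T$ and $\pi_I(t)=\prod_{i\in I}(t-t_i)$. It follows that $M$ has rank two if and only if

$$a_i=\alpha_i\,S_A\,\nu(t_i)\qquad(i=0,\dots,s)\tag{5}$$

for some real invertible $S_A$, nonzero $\alpha_i$ and distinct real $t_i$. This property does not depend on the splitting. Our second condition excludes it:

**(G2)** the matrix $M$ has rank at least three.

We assume (G1) and (G2) for the rest of this section.

### The product vectors in the kernel

Let $a^i$ and $b^j$ be the bases dual to $\{a_i\}_{i\in I}$ and $\{b_j\}_{j\in J}$. Equation (4) gives

$$\Phi^T(a^i\otimes b^j)=R_{ij}(e_j-e_i).\tag{6}$$

Thus the image of $\Phi^T$ is the hyperplane $e^\perp$, and (2) is the only linear relation among the $v_i$. For any vector $\psi$, with $u=\Phi^T\psi$, we have

$$\psi^\dagger\Lambda\psi=\sum_{i=1}^s\frac{|u_i|^2}{c_i}-\frac{|u_1+\dots+u_s|^2}{c_1+\dots+c_s}.$$

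By the Cauchy–Schwarz inequality this is non-negative, and it vanishes exactly when $u$ is a multiple of $c$. So $\rho$ is a PPT state of rank $s-1=r$.

A product vector $\phi\otimes\chi$ lies in the kernel when $(a_i\cdot\phi)(b_i\cdot\chi)=\lambda c_i$ for all $i$. At most $m-1$ of the first factors and $n-1$ of the second factors can vanish, so $\lambda\ne0$. We normalize so that $\lambda=1$ and $a_0\cdot\phi=1$. The equations become

$$b_i\cdot\chi=\frac{c_i}{a_i\cdot\phi}.\tag{7}$$

They have a solution $\chi$, necessarily unique, if and only if $\sum_ic_ia_i/(a_i\cdot\phi)=0$. The product of this sum with $\phi$ is always zero. The condition therefore says that $\phi$ is a critical point of

$$\sum_{i=1}^sc_i\log(a_i\cdot\phi)\qquad\text{on the affine space }a_0\cdot\phi=1.\tag{8}$$

Such critical points were counted by Varchenko [12], and we include the short argument. Let $\eta$ be the imaginary part of a critical point. The derivative of (8) along $\eta$ has imaginary part $-\sum_{i\ge1}c_i(a_i\cdot\eta)^2/|a_i\cdot\phi|^2$. This forces $\eta=0$.

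The $s$ hyperplanes $a_i\cdot\phi=0$ divide the real affine space into convex regions, and $\sum_{i\ge1} c_i\log|a_i\cdot\phi|$ is strictly concave on each. In a bounded region it has exactly one critical point, its maximum. In an unbounded region it has none, since it has positive derivative along any ray contained in the region. By (G1) the hyperplanes are in general position in dimension $m-1$, so the number of bounded regions is $\binom{s-1}{m-1}=N$ [13].

The kernel thus contains exactly $N$ product vectors, all real. We normalize them and call them $\psi_\mu$. The local ranks are full, since otherwise there would be infinitely many.

### Expansion in the product vectors

We use two standard facts. The ring generated by the $mn$ components of $\phi\otimes\chi$, which is the coordinate ring of the Segre variety, is Cohen–Macaulay [14]. The variety has dimension $r$ and degree $N$ [15].

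Let $f_1,\dots,f_r$ be a real basis of the image of $\rho$. The $r$ linear forms $f_\alpha\cdot(\phi\otimes\chi)$ have finitely many common zeros on the variety. They are therefore a regular sequence, and the quotient ring is Cohen–Macaulay of degree $N$. There are $N$ distinct zeros, so each has multiplicity one. Since a Cohen–Macaulay ring has no embedded components, the ideal generated by the forms is radical. Hence every homogeneous element of the ring that vanishes at all the $\psi_\mu$ belongs to this ideal.

In degree one this says that the $\psi_\mu$ span the kernel.

For degree two, let $\mathcal E$ be the real span of the matrices $\phi\phi^T\otimes\chi\chi^T$ with real $\phi,\chi$. It contains $\mathbb 1$ and $\rho$. Suppose that $Z\in\mathcal E$ is orthogonal to every $\psi_\mu\psi_\mu^T$ in the trace inner product. Then there are vectors $g_\alpha$ such that

$$\psi^TZ\psi=\sum_\alpha(f_\alpha\cdot\psi)(g_\alpha\cdot\psi)\qquad\text{for all product vectors }\psi .$$

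By linearity, $\operatorname{Tr}(ZQ)=\sum_\alpha g_\alpha^TQf_\alpha$ for all $Q\in\mathcal E$, and this is zero if $Q\rho=0$. We conclude that

$$Q\in\mathcal E,\quad Q\rho=0\qquad\Longrightarrow\qquad Q\in\operatorname{span}_{\mathbb R}\{\psi_\mu\psi_\mu^T\}.\tag{9}$$

### Extremality

Let $\mathcal F$ be the space of complex matrices $\sigma$ such that both $\sigma$ and $\sigma^P$ are of the form $\Phi K\Phi^T$. We show that $\mathcal F$ is spanned by the matrices $v_iv_i^T$.

The space is invariant under both partial transpositions, so it suffices to treat their common eigenvectors. By (6), the elements of $\sigma=\Phi K\Phi^T$ in the dual bases are

$$\sigma_{ij,kl}=R_{ij}R_{kl}\,(e_j-e_i)^TK(e_l-e_k),\qquad i,k\in I,\quad j,l\in J.$$

If $\sigma^P=-\sigma$, then $\sigma_{ij,kj}=0$. Since the splitting is arbitrary, $(e_j-e_i)^TK(e_j-e_k)=0$ for all $i,k\ne j$. The vectors $e_j-e_i$ with fixed $j$ span the image of $\Phi^T$, so $\sigma=0$. The other partial transposition is treated in the same way.

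We may therefore assume that $\sigma$ is invariant under both, and take $K$ symmetric. For four distinct labels, the equation $\sigma_{ij,kl}=\sigma_{il,kj}$ reads

$$R_{ij}R_{kl}\,(K_{ik}+K_{jl}-K_{il}-K_{jk})=R_{il}R_{kj}\,(K_{ik}+K_{jl}-K_{ij}-K_{kl}).\tag{10}$$

Suppose that the brackets are nonzero for some four labels. Then $R_{ij}R_{kl}/(R_{il}R_{kj})$ has the same value for all splittings with $i,k\in I$ and $j,l\in J$. Exchange a label $g\in I\setminus\{i,k\}$ with a label $h\in J\setminus\{j,l\}$. This replaces $R_{ij}$ by $R'_{ij}=R_{ij}-R_{ih}R_{gj}/R_{gh}$, so that

$$\frac{R'_{ij}}{R_{ij}}=-\frac{M_{gh}}{M_{ih}M_{gj}}\left(M_{ij}-\frac{M_{ih}M_{gj}}{M_{gh}}\right),$$

and similarly for the other three entries. The $2\times2$ matrix of these ratios must be singular. Up to nonzero row and column factors, it is the Schur complement of $M_{gh}$ in the submatrix of $M$ with rows $i,k,g$ and columns $j,l,h$. Thus all $3\times3$ minors that border one nonzero $2\times2$ minor of $M$ vanish. Then $M$ has rank two, contrary to (G2).

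Both brackets in (10) therefore vanish for all distinct labels. It follows that $\lambda_i=\frac12(K_{ij}+K_{ik}-K_{jk})$ is independent of the two other labels $j,k$, and that $K_{ij}=\lambda_i+\lambda_j$ for $i\ne j$. Because $\Phi e=0$, we can subtract $\lambda e^T+e\lambda^T$ and make $K$ diagonal. This proves the claim about $\mathcal F$.

Now let $\sigma$ be a PPT state with image in the image of $\rho$. Since the $\psi_\mu$ are real product vectors, $\psi_\mu^T\sigma^P\psi_\mu=\psi_\mu^T\sigma\psi_\mu=0$, and positivity gives $\sigma^P\psi_\mu=0$. These vectors span the kernel of $\rho$, so $\sigma\in\mathcal F$ and $\sigma=\sum_i\kappa_iv_iv_i^T$. Applying $\sigma$ to a product vector that satisfies (7) gives $\sum_i\kappa_ic_iv_i=0$. Hence $\kappa_ic_i$ is independent of $i$, and $\sigma=\rho$. In particular the image of $\rho$ contains no product vector.

We have shown that (G1) and (G2) imply properties (b) and (d). For an example, number the rows and columns of $R$ from 1, take $R_{ij}=2^{ij}$, and put $c_1=\dots=c_s=1$. All minors of $R$ and $M$ are generalized Vandermonde determinants with distinct positive nodes, and so are nonzero. Equations (3) and (4), with standard bases, then give a good extremal state with rational entries for every $m,n\ge3$.

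## 4. Projection operators from a maximum principle

We now choose the vectors so that $\Lambda$ is a projection. For use in the induction below, we also allow $m=2$.

Let $\Omega$ be the set of pairs $c,z\in\mathbb R^{s+1}$ such that

$$\sum_ic_i=0,\qquad\sum_iz_i=1,\qquad c_1,\dots,c_s>0,\qquad w_{ij}\equiv c_iz_j+c_jz_i>0\quad(i\ne j).\tag{11}$$

For any admissible $c$ we may take $z_i=\tau_ic_i/|c_0|$ for $i\ge1$, with $0<\tau_i<\frac12$. Indeed, then $z_0>\frac12$ and $w_{0i}=c_i(z_0-\tau_i)>0$. For fixed $c$ the admissible $z$ form a convex set, which contains the point with all $\tau_i=\frac14$. Hence $\Omega$ is connected, and it has dimension $2s$. Define

$$W=C-cz^T-zc^T.\tag{12}$$

This matrix satisfies $We=0$, and its off-diagonal elements are $-w_{ij}$.

Suppose that $W$ is the Gram matrix $\Phi^T\Phi$ of the vectors $v_i$. Since $C^{-1}c=e$ and $\Phi e=0$, we then have

$$\Lambda^2=\Phi C^{-1}WC^{-1}\Phi^T=\Phi C^{-1}\Phi^T=\Lambda .$$

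Let $X$ and $Y$ be the Gram matrices of the $a_i$ and the $b_i$. Equation (2) is equivalent to $XY=0$, and $\Phi^T\Phi$ is the entrywise product $X\circ Y$. So we need positive semidefinite matrices of ranks $m$ and $n$ with $XY=0$ and $X\circ Y=W$.

In the limit $z=e_0$ the vectors $v_1,\dots,v_s$ are orthogonal, and the problem resembles the duality between orthogonal representations of a graph and its complement found by Lovász [16]. This suggests a variational approach.

### The prescription

Fix a set $I\subset\{1,\dots,s\}$ with $m$ elements, and let $J$ consist of the remaining labels, including 0. We say that a real symmetric matrix has *type $I$* if its $(i,j)$ element is negative when $i$ and $j$ are distinct elements of $I$, and positive in all other cases. Among the positive semidefinite matrices of type $I$ with unit diagonal, let $X$ maximize

$$F(X)=\sum_{i<j}w_{ij}\log\frac{X_{ij}^2}{X_{ii}X_{jj}}=-\sum_{i,j}W_{ij}\log|X_{ij}|.\tag{13}$$

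The vectors are then defined, up to orthogonal transformations, by

$$a_i\cdot a_j=X_{ij},\qquad b_i\cdot b_j=Y_{ij}\equiv W_{ij}/X_{ij}.\tag{14}$$

We verify that this makes sense. The set over which we maximize is convex and bounded, and it contains matrices close to the identity. On this set $F$ is strictly concave, and it tends to $-\infty$ when a matrix element tends to zero. The maximum therefore exists and is unique.

The function $F$ is unchanged under $X\to DXD$ with $D$ positive and diagonal. Hence $X$ is also a maximum when the diagonal is left free. The derivative of $F$ in the direction $uu^T$ is $-u^TYu$, so $Y\ge0$. Moreover $\operatorname{Tr}(XY)=\sum_{ij}W_{ij}=0$, so $XY=0$.

Conversely, let $X\geq0$ have type $I$ and unit diagonal, and suppose that the matrix $Y$ in (14) satisfies $Y\ge0$ and $XY=0$. For any competitor $X'$, concavity gives $F(X')\le F(X)-\operatorname{Tr}[Y(X'-X)]\le F(X)$. So $X$ is the maximum.

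To find the ranks we use an elementary fact:

**(∗)** Vectors that lie in an open half-space and have pairwise negative scalar products are linearly independent.

Indeed, a linear relation can be written as an equality between two non-negative combinations of disjoint sets of the vectors. Their common value has non-positive square, so it is zero. The half-space condition then forces all coefficients to vanish.

The $a_i$ with $i\in I$ have pairwise negative products and positive products with $a_0$, so $X$ has rank at least $m$. Off the diagonal, $Y$ has the opposite signs to $X$. Thus the $b_j$ with $j\in J$ have negative products with each other and with any $b_i$, $i\in I$, so $Y$ has rank at least $n$. Since $XY=0$, the ranks are exactly $m$ and $n$.

For every $(c,z)\in\Omega$, then, $\Lambda$ is a projection on $\mathbb C^m\otimes\mathbb C^n$ with $\Lambda^P=\Lambda$. Its rank is $\operatorname{Tr}(C^{-1}W)=r$.

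### Dependence on the parameters

To prove (G1) and (G2) we continue the solutions to complex values. Let $\mathcal V$ be the algebraic variety of complex quadruples $(c,z,X,Y)$, with $X$ and $Y$ symmetric, that satisfy

$$\sum_ic_i=0,\quad\sum_iz_i=1,\quad\operatorname{rank}X=m,\quad\operatorname{rank}Y=n,\quad XY=0,\quad X\circ Y=W.\tag{15}$$

A *positive point of type $I$* is a real point with $(c,z)\in\Omega$, with $X,Y\ge0$, and with $X$ of type $I$. The equations are invariant under $(X,Y)\to(DXD,D^{-1}YD^{-1})$ for diagonal $D$. So there is exactly one such point for each $(c,z)\in\Omega$ and each positive diagonal of $X$.

We show that near a positive point $\mathcal V$ is a complex manifold, with $(c,z)$ and the diagonal of $X$ as coordinates. The argument is of a kind familiar from semidefinite programming [17].

The pairs $(X,Y)$ of the given ranks with $XY=0$ form a manifold of dimension $mn+\binom{m+1}2+\binom{n+1}2=\binom{m+n+1}2$. This equals the number of the functions $X_{ii}$ and $X_{ij}Y_{ij}$, $i<j$. The diagonal part of $X\circ Y=W$ follows from the off-diagonal part, because both sides have zero row sums. It is therefore enough to show that a real tangent vector $(\dot X,\dot Y)$ along which all these functions are stationary is zero.

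For such a vector, $\dot X_{ii}=0$ and $\dot Y_{ij}=w_{ij}\dot X_{ij}/X_{ij}^2$ for $i\ne j$. Hence

$$\operatorname{Tr}(\dot X\dot Y)=\sum_{i\ne j}w_{ij}\,\dot X_{ij}^2/X_{ij}^2\ \ge0.$$

On the other hand, in a suitable orthonormal basis $X=X_1\oplus0$ and $Y=0\oplus Y_2$, with $X_1,Y_2$ positive definite. The equation $\dot XY+X\dot Y=0$ says that the second diagonal block of $\dot X$ and the first diagonal block of $\dot Y$ vanish. It also says that if $U$ is the upper right block of $\dot X$, then that of $\dot Y$ is $-X_1^{-1}UY_2$. Hence

$$\operatorname{Tr}(\dot X\dot Y)=-2\operatorname{Tr}(U^TX_1^{-1}UY_2)\le0.$$

It follows that $\dot X=0$. Then $\dot Y$ is diagonal with $X\dot Y=0$, so $\dot Y=0$, as required.

Nearby real values of the coordinates give real solutions, by local uniqueness. These are again positive points of type $I$, because the ranks are constant. The positive points of type $I$ thus form a connected set of smooth points of $\mathcal V$. A smooth point lies on only one irreducible component, so they all lie on one component, which we call $\mathcal V(I)$. We shall use two consequences.

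**(V1)** An irreducible subset of $\mathcal V$ that contains a positive point of type $I$ is contained in $\mathcal V(I)$.

**(V2)** A polynomial that vanishes on a nonempty open set of positive points of type $I$ vanishes on all of $\mathcal V(I)$.

The second holds because a holomorphic function of the local coordinates is determined by its values at real coordinates.

## 5. Two special cases

In both cases we use the interpolation identities for a polynomial $\pi(t)=\prod_{i=0}^s(t-t_i)$ with distinct roots,

$$\sum_i\frac{t_i^k}{\pi'(t_i)}=\begin{cases}0,&0\le k<s,\\1,&k=s,\end{cases}\qquad\qquad\sum_i\frac1{\pi'(t_i)(t-t_i)}=\frac1{\pi(t)}.\tag{16}$$

### The $2\times3$ system

This system has no entangled PPT states, but it provides the start of an induction. We show that here the component $\mathcal V(I)$ does not depend on $I$.

Let $t_0,\dots,t_4$ be distinct complex numbers, different from 0 and 1, with $\pi(0)\ne18$. Put

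$$c_i=\frac{t_i(t_i-1)}{\pi'(t_i)},\qquad X_{ij}=8+t_it_j,\qquad Y_{ij}=c_ic_jB_{ij},$$

$$B_{ij}=1-\frac32\left(\frac1{t_i}+\frac1{t_j}\right)+\frac{\pi(0)}{8\,t_it_j}-\frac{\pi(1)}{9(t_i-1)(t_j-1)}.\tag{17}$$

The ranks of $X$ and $Y$ are 2 and 3, and (16) gives $\sum c_i=0$ and $XY=0$.

Let $u_1,u_2,u_3$ be the vectors with components $t_i$, $1/t_i$ and $1/(t_i-1)$. By (16), the vectors $e,u_1,u_2,u_3$ form a basis of the hyperplane $c^\perp$. In this basis the bilinear form $C$ is diagonal, with entries $0,\ 1,\ 1/\pi(0),\ -1/\pi(1)$. Multiplying out, we find

$$X\circ Y=C\left[u_1u_1^T+\pi(0)\,u_2u_2^T-\pi(1)\,u_3u_3^T\right]C+cy^T+yc^T$$

for some vector $y$. So $X\circ Y$ and $C$ agree as bilinear forms on $c^\perp$. Consequently $C-X\circ Y=cz^T+zc^T$ for a unique $z$, which depends rationally on the $t_i$. Applying both sides to $e$ gives $\sum z_i=1$. We have thus obtained an irreducible subset of $\mathcal V$.

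Now take $(t_0,\dots,t_4)=(2,-3,4,1-\epsilon,1+\epsilon)$. Then $\pi(0)=24(1-\epsilon^2)$ and $\pi(1)=-12\epsilon^2$. For small $\epsilon>0$ we have $\pi(0)>18$ and $\pi(1)<0$, so both $X$ and $Y$ are positive semidefinite. As $\epsilon\to0$,

$$c\to\left(-\tfrac15,\ \tfrac3{140},\ \tfrac2{21},\ \tfrac1{24},\ \tfrac1{24}\right),$$

and the off-diagonal elements have the following limits.

| $ij$ | 01 | 02 | 03, 04 | 12 | 13, 14 | 23, 24 | 34 |
|---|---|---|---|---|---|---|---|
| $X_{ij}$ | $2$ | $16$ | $10$ | $-4$ | $5$ | $12$ | $9$ |
| $B_{ij}$ | $1/4$ | $1/4$ | $1/4$ | $7/8$ | $-1$ | $-1/8$ | $-1/3$ |

All the weights $w_{ij}=-c_ic_jX_{ij}B_{ij}$ have positive limits. For small $\epsilon>0$ we therefore have a positive point of type $\{1,2\}$. Permuting $t_1,\dots,t_4$ gives positive points of every type within the same irreducible set. By (V1), all the components $\mathcal V(I)$ coincide.

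### The $3\times3$ system

Here $\Omega$ has dimension 10. We show that the parameters for which (G1) holds and (G2) fails form a set of dimension at most 9.

For such parameters the $a_i$ have the form (5). By a real Möbius transformation we may assume that $t_0=-1$, and that the smallest and largest of $t_1,\dots,t_5$ are 0 and 1. This leaves three free parameters in $t$. Equations (2) and (16) give $b_i=S_B\nu(t_i)/(\alpha_i\pi'(t_i))$ with $S_B$ real and invertible. Lagrange interpolation then gives

$$S_A\nu(\xi)\otimes S_B\nu(\xi)=\pi(\xi)\sum_i\frac{v_i}{\xi-t_i}.\tag{18}$$

The function $\sum_ic_i/(\xi-t_i)$ has a zero between any two neighbours among $t_1,\dots,t_5$, and its numerator has degree at most four. It therefore has exactly four zeros $\xi_1,\dots,\xi_4$, determined by $t$ and $c$. The vectors $u_k$ with components $1/(\xi_k-t_i)$ lie in $c^\perp$, so $u_k^TWu_l=u_k^TCu_l$. For $k\ne l$ this is zero, by partial fractions. Thus the four product vectors (18) with $\xi=\xi_k$ are orthogonal, and their lengths are determined by $t$ and $c$.

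Put $\omega(\xi)=\prod_k(\xi-\xi_k)$. Let $G^A$ be the Gram matrix of the four vectors $S_A\nu(\xi_k)/\omega'(\xi_k)$, and define $G^B$ in the same way. Both have rank three and zero row sums, and

$$G^A_{kl}G^B_{kl}=\gamma_k\delta_{kl},$$

with $\gamma_k>0$ determined by $t$ and $c$.

The nonzero off-diagonal elements of either matrix define a graph on four vertices. It is connected, since otherwise the rank would be at most two. The two graphs have no common edge, so they are complementary paths. After renumbering, these are $1\,2\,3\,4$ for $G^A$ and $3\,1\,4\,2$ for $G^B$.

Scaling $S_A$ and $S_B$ in opposite ways, we may assume that $G^A_{23}=-1$. Write $G^A_{12}=-x$ and $G^A_{34}=-y$. The diagonal of $G^A$ is then $(x,x+1,y+1,y)$. The matrix $G^B$ is determined by its diagonal elements $\gamma_k/G^A_{kk}$, and its row sums require $G^B_{11}-G^B_{33}=G^B_{44}-G^B_{22}$. This means that

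$$\frac{\gamma_1}x-\frac{\gamma_3}{y+1}=\frac{\gamma_4}y-\frac{\gamma_2}{x+1},$$

which confines $(x,y)$ to a curve.

The data $t,c,x,y$, together with the finite choice of numbering, determine $S_A^TS_A$ and $S_B^TS_B$. They therefore determine $W$, from which the factors $\alpha_i$ cancel, and hence $z$. All sets and maps involved are semialgebraic. The parameters in question thus form a set of dimension at most $3+5+1=9$.

## 6. Higher dimensions

We pass from one system to the next by doubling a label. Replace a label $q\ne0$ by two labels $q'$ and $q''$, and give each of them the parameters $c_q/2$ and $z_q/2$.

Let $E$ be the identity matrix with column $q$ repeated. Let $D$ be diagonal, with entries $\frac12$ at $q',q''$ and 1 elsewhere, and put $\delta=e_{q'}-e_{q''}$. Then $EDE^T=\mathbb 1$ and $E\delta=0$, and the new matrix (12) is

$$\widetilde W=DE^TWED+\frac{c_q}4\,\delta\delta^T.$$

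For a solution of (15) with $c_qX_{qq}Y_{qq}\ne0$, define

$$\widetilde X=E^TXE,\qquad\widetilde Y=DE^TYED+\frac{c_q}{4X_{qq}}\,\delta\delta^T.\tag{19}$$

These matrices have ranks $m$ and $n+1$, and they satisfy $\widetilde X\widetilde Y=0$ and $\widetilde X\circ\widetilde Y=\widetilde W$. So they solve (15) for the $m\times(n+1)$ system, with the vector $a_q$ repeated. We call this operation $A$-doubling. Exchanging the roles of $X$ and $Y$ gives $B$-doubling, which leads to the $(m+1)\times n$ system and repeats $b_q$.

A positive point with $z_q>0$ remains positive under suitable doublings. Positive semidefiniteness is clear from (19), and the new weight is $w_{q'q''}=c_qz_q/2>0$. For $q\notin I$, $A$-doubling preserves the type, since $\widetilde X_{q'q''}=X_{qq}>0$. For $q\in I$, $B$-doubling gives the type in which $q$ is replaced by both $q'$ and $q''$, since then $\widetilde X_{q'q''}=-w_{q'q''}/Y_{qq}<0$.

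### The first genericity condition

We claim that $\mathcal V(I)$ is independent of $I$ for all $m\ge2$ and $n\ge3$. For $(m,n)=(2,3)$ this was shown in Section 5, and we use induction on $m+n$.

It suffices to compare sets $I$ and $I'$ that differ in one element. They have $m-1$ common labels, and $n-2$ nonzero labels lie in neither. If $m\ge3$, we regard two of the common labels as the result of a $B$-doubling. Otherwise $n\ge4$, and we regard two of the nonzero labels in neither set as the result of an $A$-doubling.

In the smaller system the two corresponding types belong to one component, by induction. Doubling is a rational map, so the image of the open part of this component where $c_qX_{qq}Y_{qq}\ne0$ is irreducible. Since $\Omega$ contains points with $z_q>0$, this image contains positive points of both types $I$ and $I'$. By (V1), $\mathcal V(I)=\mathcal V(I')$, and the claim follows.

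Now consider any set of $m$ labels. If it does not contain 0, it is itself a type, and its vectors $a_i$ are independent at the positive points of that type. If it contains 0, write it as $\{0\}\cup(I\setminus\{k\})$ for some type $I$ and some $k\in I$. At a positive point of type $I$, the vectors $-a_0$ and $a_i$, $i\in I\setminus\{k\}$, have negative products with each other and with $a_k$. They are independent by (∗).

Hence no principal $m\times m$ minor of $X$ vanishes identically on the common component. By (V2), for any fixed type, condition (G1) holds on a dense open subset of $\Omega$. Here we use that the condition is unaffected by rescaling the $a_i$.

### The second genericity condition

In the $3\times3$ system, the last result and the dimension count of Section 5 show that (G1) and (G2) hold together on a dense subset of $\Omega$. Choose such a point with $z_1,\dots,z_5>0$. Apply $m-3$ $B$-doublings to labels in $I$, and $n-3$ $A$-doublings to nonzero labels in $J$.

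By (4), these operations only repeat rows and columns of $R$. We thus reach a positive point of the $m\times n$ system at which $M$ is defined and has a nonzero $3\times3$ minor. This minor is a rational function of $X$, since $R=X_{II}^{-1}X_{IJ}$ in block notation. By (V2) it is nonzero on a dense open subset of $\Omega$.

### The resulting states

For all $m,n\ge3$ the prescription of Section 4 therefore satisfies (G1) and (G2) on a dense open subset of $\Omega$. There, Section 3 gives properties (b) and (d) and the full local ranks, and Section 4 gives the rest of (a).

The projection $Q=\mathbb 1-\Lambda$ belongs to $\mathcal E$ and satisfies $Q\rho=0$, so (c) follows from (9). The coefficients can be found from the linear equations

$$\sum_{\mu'=1}^N(\psi_\mu\cdot\psi_{\mu'})^2\,p_{\mu'}=\frac1d\qquad(\mu=1,\dots,N).\tag{20}$$

Any solution will do, because $Q-d\sum p_\mu\psi_\mu\psi_\mu^T$ then lies in the span of the $\psi_\mu\psi_\mu^T$ and is orthogonal to it. Taking the trace gives $\sum p_\mu=1$.

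The exceptional parameters are defined by polynomial equations and inequalities with rational coefficients, after elimination of $X$ and $Y$ by the Tarski–Seidenberg theorem. Since they form a set without interior, they lie in the zero set of a nonzero polynomial with rational coefficients. In particular, algebraically independent values of $c_1,\dots,c_s,\tau_1,\dots,\tau_s$ are never exceptional. By the Lindemann–Weierstrass theorem, one choice that works in every dimension is

$$c_i=\exp\sqrt{P_{2i-1}},\qquad\tau_i=\exp\left(-\sqrt{P_{2i}}\right)\qquad(i=1,\dots,s),$$

where $P_k$ is the $k$th prime.

### The number of parameters

Normalize $c_0=-1$, and let $\ell$ be the dimension of $O(m)\times O(n)$. The data $(c,v_0,\dots,v_s)$ determine $z$, and the group acts on them with finite stabilizers. For non-exceptional parameters these data therefore form a semialgebraic set of dimension $2s-1+\ell$.

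Suppose that $\Lambda$ and the direction of $v_0$ are given. The image of $\Lambda$ and $v_0$ together span the same space as all the $v_i$, so they determine $\mathcal F$. Since any $s$ of the $v_i$ are independent, the only matrices of rank one in $\mathcal F$ are the multiples of the $v_iv_i^T$. This fixes the directions of the $v_i$ up to their order. Equations (2) and (3) then fix the $v_i$ and $c$ up to a common sign of the vectors.

The direction of a real product vector has $m+n-2$ parameters. Hence the projections $\Lambda$ form a set of dimension at least

$$2s-1+\ell-(m+n-2)=m+n-1+\ell .$$

The real matrices in one orbit of the unitary product transformations form a manifold of dimension at most $\ell$. Indeed, its tangent vectors are real commutators $[L,\Lambda]$ with a generator $L$ of such transformations, and $L$ may be replaced by its real part. At least $m+n-1$ parameters remain, and the proof of the theorem is complete.

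For the $3\times3$ system this number is five. It agrees with the four parameters of the equivalence classes [2–4] together with the one-parameter families of projections observed in [6].

## 7. Conclusions

The generalized UPB construction proposed in [6] can be carried out in every $m\times n$ system with $m,n\ge3$. One chooses generic parameters (11) and maximizes the concave function (13). Equations (14) and (3) then give the density matrix. The vectors of the UPB follow from (7) and the critical points of (8), and the coefficients from (20). The states are extremal, they are determined among PPT states by their images, and they have the rank and the number of product vectors seen in the numerical searches. Their product vectors are real, in keeping with the real invariants reported in [6] for states on projection form.

Some questions remain. We have not determined the signs of the $p_\mu$, and a choice with all of them non-negative would make $Q$ separable, as it is for an orthogonal UPB. The numerical evidence of [6] indicates that in higher dimensions a generic extremal state of rank $m+n-2$ cannot be transformed to a projection, and we have not proved this. The closed-form states of Section 3 give a class on which it could be tested. Finally, it is still a conjecture [5] that $m+n-2$ is the lowest rank of an extremal PPT state with full local ranks when general complex states are admitted.

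## References

[1] C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, *Unextendible product bases and bound entanglement*, Phys. Rev. Lett. **82**, 5385 (1999).

[2] J. M. Leinaas, J. Myrheim and P. Ø. Sollid, *Low rank extremal PPT states and unextendible product bases*, arXiv:1003.1221.

[3] L. Chen and D. Ž. Đoković, *Description of rank four PPT entangled states of two qutrits*, arXiv:1105.3142.

[4] Ł. Skowronek, *Three-by-three bound entanglement with general unextendible product bases*, arXiv:1105.2709.

[5] J. M. Leinaas, J. Myrheim and P. Ø. Sollid, *Numerical studies of entangled PPT states in composite quantum systems*, arXiv:1002.1949.

[6] P. Ø. Sollid, J. M. Leinaas and J. Myrheim, *Unextendible product bases and extremal density matrices with positive partial transpose*, arXiv:1104.1318.

[7] L. Chen and D. Ž. Đoković, *Properties and construction of extreme bipartite states having positive partial transpose*, arXiv:1203.1364.

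[8] C. Zhang and H. Zhu, *Intercalate matrices and the Hopf–Stiefel function*, arXiv:2612.43074, Corollary 8.1.

[9] K.-C. Ha and S.-H. Kye, *Separable states with unique decompositions*, arXiv:1210.1088.

[10] L. O. Hansen and J. Myrheim, *Nongeneric positive partial transpose states of rank five in 3×3 dimensions*, arXiv:1706.07671.

[11] G. Blekherman, *Nonnegative polynomials and sums of squares*, J. Amer. Math. Soc. **25**, 617 (2012).

[12] A. Varchenko, *Critical points of the product of powers of linear functions and families of bases of singular vectors*, Compositio Math. **97**, 385 (1995).

[13] R. C. Buck, *Partition of space*, Amer. Math. Monthly **50**, 541 (1943).

[14] M. Hochster and J. A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. **93**, 1020 (1971).

[15] J. Harris, *Algebraic Geometry: A First Course* (Springer, 1992), Example 18.15.

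[16] L. Lovász, *On the Shannon capacity of a graph*, IEEE Trans. Inform. Theory **25**, 1 (1979).

[17] F. Alizadeh, J.-P. A. Haeberly and M. L. Overton, *Primal-dual interior-point methods for semidefinite programming: convergence rates, stability and numerical results*, SIAM J. Optim. **8**, 746 (1998).
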